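\documentclass{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\mathcal{C}_{\mathrm{tan}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Signorini problem without normal regularity]{Sharp regularity and analyticity of the free boundary in the Signorini problem with coefficients measurable in the normal direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regular free boundary in the Signorini problem when the coefficients are only measurable in the direction normal to the thin space. For even solutions, tangential $\C^{s}$ regularity of the coefficients gives a $\C^{s+1}$ free boundary for every $s>0$. Without evenness, exactly half a derivative is lost. Tangentially analytic data give an analytic free boundary. The main tools are two boundary Harnack principles in a slit domain, one of them for complex coefficients.
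\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Signorini problem with variable coefficients}
Let $n\geq2$. We write $x=(x',t)\in\R^{n}\times\R$ and $x'=(x'',x_{n})$, identify $\R^n$ with the thin space $\{t=0\}$, and set $Q_{r}=B_{r}'\times(-r,r)$ and $Q_r^\pm=Q_r\cap\{\pm t>0\}$. Let $A$ be a measurable symmetric matrix with $\lambda I\leq A\leq\Lambda I$, and let $f$ be a bounded vector field. A solution of the Signorini problem is a minimizer of
\begin{equation*}
\int_{Q_{1}}\Big(\frac12A\nabla U\cdot\nabla U-f\cdot\nabla U\Big)dx
\end{equation*}
among the $H^{1}$ functions with given boundary values and $U\geq\psi$ on $B_{1}'$. With $F=\dv f$ and the contact set $K=B_1'\cap\{U=\psi\}$, it satisfies
\begin{equation}\label{sig}
\dv(A\nabla U)\leq F\ \text{ in }Q_{1},\qquad \dv(A\nabla U)=F\ \text{ in }Q_{1}\setminus K.
\end{equation}

\begin{definition}
The free boundary $\Gamma$ is the boundary of $K$ relative to $B_{1}'$. A point $z\in\Gamma$ is regular if
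\begin{equation*}
\liminf_{r\to0}\frac{\log\sup_{B_{r}'(z)}(U-\psi)}{\log r}\leq\frac32.
\end{equation*}
\end{definition}
This includes the usual regular points, at which the normalized blow-ups are $3/2$-homogeneous.

For the Laplacian, the optimal $C^{1,1/2}$ regularity of $U$ is due to Athanasopoulos and Caffarelli \cite{AC04}, and the $C^{1,\alpha}$ regularity of $\Gamma$ near regular points to Athanasopoulos, Caffarelli and Salsa \cite{ACS08}. The latter result, with some small $\alpha$, was extended to Lipschitz, $W^{1,p}$ and H\"older coefficients in \cite{GPS16,KRS17a,RS17}.

\subsection{Higher regularity of the free boundary}
For the Laplacian, the regular part of $\Gamma$ is smooth \cite{DS16} and analytic \cite{KPS15}. For the problem in a half ball with $F=\psi=0$, Koch, R\"uland and Shi \cite{KRS17b} proved that $A\in C^{k,\alpha}$ with $k\geq1$ gives $\Gamma\in C^{k+1,\alpha}$, and that analytic coefficients give an analytic $\Gamma$. They also obtained a gain of $3/2$ derivatives over $F$, and conjectured that this gain is optimal. Their hypotheses involve all the variables.

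Zhang \cite{Z23} proved $\Gamma\in C^{2,\alpha}$ for $\alpha<1/2$ without differentiating $A$ in $t$. In that theorem $\psi=0$, $F\in W^{1,\infty}$, and
\begin{itemize}
\item[(a)] $A\in C^{\alpha}$ in all variables;
\item[(b)] $A^{i,n+1}=0$ for $i\leq n$;
\item[(c)] $\partial_{i}A\in C^{\alpha}$ in all variables and $\partial_{i}A^{n+1,n+1}=0$ for $i\leq n$;
\item[(d)] $A$ and $U$ are even in $t$.
\end{itemize}

We show that no regularity in $t$ is needed, at any order. Let $\C^{s}$ be the H\"older--Zygmund class, which equals $C^{k,\alpha}$ when $s=k+\alpha$ is not an integer. We write $g\in\Ct^{s}$ if $g$ is measurable and
\begin{equation*}
|g|_{s}:=\operatorname*{ess\,sup}_{t}\|g(\cdot,t)\|_{\C^{s}}<\infty.
\end{equation*}
We call $g$ tangentially analytic if the functions $g(\cdot,t)$ have uniformly bounded holomorphic extensions to a fixed complex neighborhood of the origin. We call $A$ even if $A(x',-t)=RA(x',t)R$, where $R=\operatorname{diag}(1,\dots,1,-1)$. As jumps are allowed, every coefficient matrix on $Q_{1}^{+}$ has an even extension. The even case therefore contains the one-sided problem.

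\begin{theorem}\label{even}
Let $s>0$ and $\psi=0$, and let $A$ and $U$ be even. Assume that
\begin{equation*}
A\in\Ct^{s},\qquad f\in\Ct^{s+1/2},\qquad f_{n+1}=0.
\end{equation*}
If $0$ is a regular point, then $\Gamma$ is a $\C^{s+1}$ graph near $0$.
\end{theorem}

For $s>1/2$, every $F\in\Ct^{s-1/2}$ is locally the divergence of such an $f$: solve the Poisson equation in $x'$. Taking $s=1+\alpha$, we obtain $\Gamma\in C^{2,\alpha}$ from $A\in\Ct^{1+\alpha}$ and evenness, for $\alpha\leq1/2$ if $F\in W^{1,\infty}$, and for all $\alpha\in(0,1)$ if $F\in\Ct^{1/2+\alpha}$. The latter includes the case $F=0$, where the full range was expected in \cite[Remark 1.1]{Z23}.

Evenness can also be removed, at the cost of half a derivative.

\begin{theorem}\label{general}
Let $0$ be a regular point of a solution $U$.
\begin{itemize}
\item[(i)] If $s>0$, $A,f\in\Ct^{s+1/2}$ and $\psi\in\C^{s+3/2}$, then $\Gamma$ is a $\C^{s+1}$ graph near $0$. If this assumption holds for all $s$, then $\Gamma$ is $C^\infty$ near $0$.
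\item[(ii)] If $A$ and $f$ are tangentially analytic and $\psi$ is analytic, then $\Gamma$ is analytic near $0$.
\end{itemize}
\end{theorem}

The exponents are optimal.

\begin{theorem}\label{sharp}
Let $s>0$. In each of the following situations there is a solution with $\psi=0$ and a regular point at $0$, whose free boundary is not $\C^{s'+1}$ near $0$ for any $s'>s$.
\begin{itemize}
\item[(i)] The assumptions of Theorem~\ref{even} hold and $f=0$.
\item[(ii)] The assumptions of Theorem~\ref{even} hold and $A=I$. Moreover $F\in\C^{s-1/2}(\overline{Q_{1}^{+}})$ if $s>1/2$, and $F\in W^{1,\infty}(Q_1)$ if $s=3/2$.
\item[(iii)] $f=0$, and $A\in\Ct^{s+1/2}$ is continuous and diagonal.
\end{itemize}
\end{theorem}

By (ii), the gain of $3/2$ derivatives in \cite{KRS17b} is optimal, and the theorem of \cite{Z23} fails for $\alpha>1/2$. By (iii), the loss in Theorem~\ref{general} does occur.

\subsection{Half-space solutions}
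Freezing our coefficients gives a \emph{layered} matrix, that is, a measurable matrix $\bar A(t)$. Its half-space solutions are in general neither explicit nor homogeneous. Let
\begin{equation*}
S=\{x_{n}\leq0,\ t=0\},\qquad\rho=\sqrt{x_{n}^{2}+t^{2}}.
\end{equation*}
We show that the positive solution $\xi$ outside the slit $S$ still grows like $\rho^{1/2}$, and that it depends on $\bar A$ in a Lipschitz way at all scales. The corresponding growth result for translation invariant nonlocal operators with inhomogeneous kernels is due to Ros-Oton and Weidner \cite{RW24}, who deduced that regular free boundaries are $C^{1,\alpha}$ for a small $\alpha$. They use a one-phase problem. We use Green's formula for $\xi$ and its translates, which plays the role of a Wiener--Hopf factorization.

\subsection{Boundary Harnack principles}
As in \cite{Z23}, we straighten $\Gamma=\{x_{n}=\gamma(x'')\}$ by a shift in $x_n$, which turns $U$ into a function $V$. We then study differences of high order of $V-\gamma\xi$ along the edge of the slit. This is a discrete form of Alinhac's good unknown \cite{Al89}. Our first boundary Harnack principle, Proposition~\ref{BH1}, estimates its coefficient along $\xi$, and this coefficient is a difference of $\gamma$.

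The second one, Proposition~\ref{BH2}, shows that a quotient of two solutions keeps a boundary value under complex perturbations of the matrix that are small only in $L^{\infty}$. Its proof is similar in spirit to complex Perron--Frobenius theory \cite{Ru10}. It turns the identity $\partial_{i}\gamma=-\partial_{i}U/\partial_{n}U$ into a holomorphic fixed point problem of Earle--Hamilton type \cite{EH70}. Analyticity then follows from Angenent's parameter trick \cite{An90}, which \cite{KRS17b} applied after a hodograph transformation.

\subsection{Further comments}
The classification of blow-ups follows the scheme of Caffarelli, Ros-Oton and Serra \cite{CRS17}, and the cone of monotonicity is obtained as in \cite{ACS08}. The symmetry of the matrix $A$ is used in Lemma~\ref{growth}. We do not treat nonsymmetric matrices or non-regular points.

\section{Basic estimates}
We write $\|w\|_{z,r}^{2}=\fint_{z+Q_{r}}|w|^{2}$ and $\|w\|_{r}=\|w\|_{0,r}$, and $\nabla'$ is the gradient in $x'$. Fix $0<\delta<\min\{s,1/2\}$, with $\delta=1/4$ in the smooth and analytic cases. Constants depending only on $n,\lambda,\Lambda,\delta$ are called universal, and $\omega(\eps)$ denotes a universal quantity tending to $0$ with $\eps$. A solution of the Signorini problem with $\psi=0$ is called an $(A,f)$-solution.

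For a layered matrix $\bar A$ we set
\begin{equation*}
L=\dv(\bar A\nabla\,\cdot\,),\qquad\theta(t)=\int_{0}^{t}\frac{dt'}{\bar A^{n+1,n+1}(t')},
\end{equation*}
so that $L\theta=0$. We denote by $[w]$ the jump of $(\bar A\nabla w)_{n+1}$ across $\{t=0\}$. It is the density of $Lw$ on the thin space.

\subsection{Known results}
\begin{itemize}
\item[(K1)] An $(A,f)$-solution in $Q_1$ satisfies, for a universal $\alpha_0>0$,
\begin{equation*}
\|U\|_{C^{\alpha_{0}}(Q_{1/2})}+\|\nabla U\|_{1/2}\leq C(\|U\|_{1}+\|f\|_{L^\infty}).
\end{equation*}
Indeed, De Giorgi's proof applies: $(U-k)^{-}$ is always an admissible truncation, $(U-k)^{+}$ is admissible for $k\geq0$, and for $k<0$ the function $(U-k)^{-}$ vanishes on the thin space. A continuous $H^{1}$ function which is nonnegative on the thin space and satisfies \eqref{sig} is a solution. A solution lies below any supersolution which is nonnegative on the thin space and has larger boundary values.

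\item[(K2)] If $U_{i}$ are $(A,f_{i})$-solutions, where $f_{i}\in L^{2}$ suffices, then
\begin{equation*}
\|\nabla(U_{1}-U_{2})\|_{r/2}\leq C(r^{-1}\|U_{1}-U_{2}\|_{r}+\|f_{1}-f_{2}\|_{r}).
\end{equation*}
This follows from the competitors $U_{i}+\eta^{2}(U_{j}-U_{i})$ with a cutoff $\eta$. If the boundary values agree, then $\|\nabla(U_1-U_2)\|_r\le C\|f_1-f_2\|_r$. Applied to translates, the first estimate gives $\nabla'U\in H^{1}_{loc}$ when $A$ and $f$ are Lipschitz in $x'$.

\item[(K3)] (Dong \cite[Theorem 2.2]{D12}.) If $A,f\in\Ct^{\delta}$ and $\dv(A\nabla w)=\dv f$ in $Q_{1}$, then $w$ is Lipschitz and $\nabla'w$, $(A\nabla w-f)_{n+1}$ are $C^{\delta}$ in $Q_{1/2}$. Their norms are at most $C(\|w\|_{1}+|f|_{\delta})$, where $C$ also depends on $|A|_\delta$. By odd reflection, the same holds in $Q_{1}^{\pm}$ if $w=0$ on $B_{1}'$.

\item[(K4)] ($H$-convergence \cite{MT97}.) Let $\bar A_{k}$ be layered, and let $A_{k}-\bar A_{k}\to0$ and $f_{k}\to0$ uniformly. Along a subsequence there is a symmetric $\bar A$, with the same ellipticity bounds, such that the following holds. If $w_{k}\rightharpoonup w$ in $H^{1}(\Omega)$ and $\dv(A_{k}\nabla w_{k})=\dv f_{k}$ in $\Omega$, then $A_{k}\nabla w_{k}\rightharpoonup\bar A\nabla w$. By translation invariance $\bar A$ is layered, and $\theta_{k}\to\theta$. Using this in $\{t\neq0\}$ together with (K1), we see that an $L^{2}$-bounded sequence of $(A_{k},f_{k})$-solutions subconverges locally uniformly to an $(\bar A,0)$-solution.

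\item[(K5)] (Boundary Harnack principle \cite{CFMS81}, \cite[Chapter 11]{CS05}.) Let $K=\{t=0,\ x_{n}\leq\gamma(x'')\}$ with $\gamma$ Lipschitz and $\gamma(0)=0$. Let $v>0$ and $w$ be $H^{1}$ solutions of $\dv(A\nabla\,\cdot\,)=0$ in $Q_{1}\setminus K$ which vanish on $K$. Then, with respect to the path distance,
\begin{equation*}
\sup_{Q_{1/2}}v\leq Cv(e_{n}/2),\qquad\|w/v\|_{C^{3\beta}(Q_{1/2}\setminus K)}\leq C\|w\|_{1}/v(e_{n}/2).
\end{equation*}
Here $C$ and $\beta>0$ also depend on the Lipschitz constant. One reduces to a half space by straightening and opening the slit, as in \cite{ACS08}. In particular, a positive solution in $\R^{n+1}\setminus K$ vanishing on $K$ exists and is unique up to a factor. We fix $\beta\in(0,1/4)$ which works for Lipschitz constant $1$ and ellipticity bounds $\lambda/2$, $2\Lambda$, both in $\R^{n+1}$ and in the plane.

\item[(K6)] (See \cite{Tr83}.) Let $\Delta_{h}g=g(\cdot+h)-g$. A continuous function is locally $\C^{a}$ if and only if locally $|\Delta_{h}^{m}g|\leq C|h|^{a}$ for one, or equivalently every, integer $m>a$. Differentiation maps $\C^{a+1}$ to $\C^a$. Diffeomorphisms of class $\C^{a'}$ with $a'>\max\{a,1\}$ preserve $\C^{a}$.
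\end{itemize}

\subsection{Two comparison arguments}
The functions $X_{i}=x_{i}-\int_{0}^{t}\bar A^{i,n+1}/\bar A^{n+1,n+1}$, $i\leq n$, satisfy $LX_{i}=0$. Hence $L|X|^{2}\leq C$, while $L\theta^{2}\geq2/\Lambda$. For a large universal $C_{1}$, the function $q=|X|^{2}-C_{1}\theta^{2}$ therefore satisfies
\begin{equation}\label{barrier}
Lq\leq0,\qquad q(0,t)\leq0,\qquad q\geq\tfrac12|x'|^{2}-C_{2}t^{2}.
\end{equation}

\begin{lemma}\label{translate}
Let $U$ be an $(\bar A,0)$-solution and $w=\tilde U-U$, where $\tilde U$ is a finite convex combination of translates of $U$ in $x'$. Then $Lw\leq0$ outside $K$, and $Lw^{-}\geq0$ everywhere. If $U$ is entire, $\|U\|_{R}=o(R^{2})$, and $w\geq0$ on $\R^n$, then $w\geq0$ in $\R^{n+1}$.
\end{lemma}
\begin{proof}
The first two claims hold because $L\tilde U\leq0$, $w$ is continuous, and $w\geq0$ on $K$. For the last one, (K1) gives $\|w\|_{R}=o(R)$, so $m_{R}:=\sup_{Q_{R}}w^{-}=o(R)$. By \eqref{barrier} and the maximum principle, $w^{-}\leq m_{R}(2q/R^{2}+C|\theta|/R)$ in $Q_{R}^{\pm}$. Let $R\to\infty$.
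\end{proof}

\begin{lemma}\label{stable}
Let $U_{k}\to U$ be solutions as in (K4), with $|A_{k}-\bar A_{k}|_{\delta}+|f_{k}|_{\delta}\to0$. Assume that $U=0$ near $z$ in $\R^n$ and $[U](z)<0$. Then, for large $k$, $U_{k}=0$ on a fixed neighborhood of $z$ in $\R^n$.
\end{lemma}
\begin{proof}
Take $z=0$. By (K3) we can choose $r,m>0$ with $U=0$ and $[U]\leq-m$ on $B_{2r}'$. Let $\phi=(|x|^{2}-r^{2}/4)_{+}^{3}$, and let $\phi^{*}$ solve $L\phi^{*}=0$ in each of $Q_{2r}^{\pm}$ with boundary values $\phi$. Then $\phi^{*}>0$ on $\partial Q_{r}$. Fix $\eta>0$ so small that $[U+\eta\phi^{*}]\leq-m/2$ on $B_{r}'$.

Let $H_{k}$ solve $\dv(A_{k}\nabla H_{k})=\dv f_{k}$ in each of $Q_{2r}^{\pm}$ with boundary values $U+\eta\phi$. By (K4), and (K3) applied to $H_{k}-\eta\phi$, the functions $H_{k}$ and $(A_{k}\nabla H_{k}-f_{k})_{n+1}$ converge uniformly in $\overline{Q_{r}^{\pm}}$ to $U+\eta\phi^{*}$ and its conormal derivative. For large $k$, $H_{k}$ is thus a supersolution in $Q_{r}$ which exceeds $U_{k}$ on $\partial Q_{r}$. By (K1), $0\leq U_{k}\leq H_{k}=0$ on $B_{r/2}'$.
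\end{proof}

\section{Boundary Harnack principles for the straight slit}
\subsection{The positive solution}
Let $\xi=\xi(y,t)$, $y=x_{n}$, be the positive solution of $L\xi=0$ in $\R^{2}\setminus S$ which vanishes on $S$. Then $L\xi$ is a nonnegative measure with density $[\xi]$ on $S$; it does not charge the origin, which has zero capacity. Define
\begin{equation*}
I(h)=\int_{-h}^{0}\xi(y+h,0)\,[\xi](y)\,dy,
\end{equation*}
and normalize $\xi$ by $I(1)=1$.

\begin{lemma}\label{growth}
We have $I(h)=h$ for all $h>0$. Moreover
\begin{equation*}
\xi(r,0)\approx r^{1/2},\quad[\xi](-r)\approx\|\nabla\xi\|_{r}\approx r^{-1/2},\quad c|t|\rho^{-1/2}\leq\xi\leq C\rho^{1/2},\quad|\nabla\xi|\leq C\rho^{-1/2}.
\end{equation*}
\end{lemma}
In particular, $r^{-1/2}\xi(r\,\cdot)$ is the normalized solution for $\bar A(r\,\cdot)$.
\begin{proof}
Let $m(r)=\xi(r,0)$. By (K5) and the Harnack, Caccioppoli and Poincar\'e inequalities,
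\begin{equation*}
m(2r)\approx m(r)\approx\sup_{Q_{r}}\xi\approx r\|\nabla\xi\|_{r}.
\end{equation*}
We compare $\xi$ with $|\theta|$ on each side of the slit by the boundary Harnack principle for a flat boundary. This gives $\xi\approx m(\rho)|t|/\rho$ for $y\leq0$, and hence $[\xi](-r)\approx m(r)/r$. For $y\geq0$ we have $\xi\approx m(\rho)$. It follows that $I(h)\geq cm(h)^{2}$ and $I(0^{+})=0$.

Next apply (K5) to $\theta/\xi$ in $Q_{R}$. The values at $(y,t)=(1,0)$ and $(0,1)$ differ by a fixed positive number, which is at most $CR^{1-3\beta}/m(R)$. Therefore $m(R)=o(R)$.

Let $\xi^{h}=\xi(y+h,t)$, and let $\eta$ be a standard cutoff between $Q_{R}$ and $Q_{2R}$. The function $\xi$ vanishes on the support of $L\xi^{h}$, and $\bar A$ is symmetric. So for $0<h\leq R/2$,
\begin{equation}\label{green}
I(h)=\langle L\xi,\eta\xi^{h}\rangle-\langle L\xi^{h},\eta\xi\rangle=\int_{\R^2}\bar A\nabla\eta\cdot(\xi\nabla\xi^{h}-\xi^{h}\nabla\xi).
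\end{equation}
The choice $R=2h$ gives $I(h)\leq Cm(h)^{2}$. Away from the origin, all $y$-derivatives of $\xi$ are solutions vanishing on $S$. Differentiating \eqref{green} and using Caccioppoli's inequality repeatedly, we find $|I''(h)|\leq Cm(R)^{2}/R^{2}$, which tends to $0$ as $R\to\infty$. Hence $I(h)=h$ and $m(h)\approx h^{1/2}$. The pointwise gradient bound follows from (K3).
\end{proof}

\subsection{Perturbed equations}
We regard $\xi$ as a function on $\R^{n+1}$; the results below also hold in the plane. For a complex valued $w\in H^{1}$, let
\begin{equation*}
E_{w}(r)=\min_{c\in\mathbb{C}}r^{1/2}\|\nabla(w-c\xi)\|_{r},
\end{equation*}
and let $c_{w}(r)$ be the minimizer. It is given by an orthogonal projection, so it is linear in $w$ and
\begin{equation}\label{proj}
r^{1/2}\|\nabla w\|_{r}\approx E_{w}(r)+|c_{w}(r)|,\qquad|c_{w}(\tau r)-c_{w}(r)|\leq C(\tau)E_{w}(r)\quad(0<\tau<1).
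\end{equation}

\begin{lemma}\label{step}
There is a universal $\tau$ with $\tau^{\beta}\leq1/2$ such that, if $Lw=\dv g$ in $Q_{r}\setminus S$ and $w=0$ on $S$, then
\begin{equation*}
E_{w}(\tau r)\leq\tau^{2\beta}E_{w}(r)+Cr^{1/2}\|g\|_{r}.
\end{equation*}
\end{lemma}
\begin{proof}
We may take $r=1$ and $c_{w}(1)=0$. Let $w_{0}$ solve $Lw_{0}=0$ with $w-w_{0}\in H_{0}^{1}(Q_{1}\setminus S)$, so that $\|\nabla(w-w_{0})\|_{1}\leq C\|g\|_{1}$. By (K5), there is $c$ with $|w_{0}-c\xi|\leq C\tau^{3\beta+1/2}\|\nabla w_{0}\|_{1}$ in $Q_{2\tau}$. Caccioppoli's inequality gives $E_{w}(\tau)\leq C\tau^{3\beta}E_{w}(1)+C(\tau)\|g\|_{1}$. Take $\tau$ small.
\end{proof}

\begin{proposition}\label{BH1}
Let $Lw=\dv g$ in $Q_{1}\setminus S$ and $w=0$ on $S$, where
\begin{equation*}
\|g\|_{r}\leq Mr^{\beta-1/2}+M_{0}r^{\beta}\|\nabla w\|_{r}\qquad(0<r\leq1).
\end{equation*}
Then there is a constant $c$ such that, for $0<r\leq1$,
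\begin{equation*}
|c|+r^{1/2-\beta}\|\nabla(w-c\xi)\|_{r}\leq C(M_{0})(M+\|\nabla w\|_{1}).
\end{equation*}
\end{proposition}
\begin{proof}
Let $X_{k}=\tau^{-k\beta}E_{w}(\tau^{k})$ and $c_{k}=c_{w}(\tau^{k})$. By Lemma~\ref{step} and \eqref{proj},
\begin{equation*}
X_{k+1}\leq(\tfrac12+C_{1}\tau^{k\beta})X_{k}+C_{1}(M+|c_{k}|),\qquad|c_{k+1}-c_{k}|\leq C\tau^{k\beta}X_{k}.
\end{equation*}
Thus $Y_{k}=\max\{X_{k},2C_{1}(M+|c_{k}|)\}$ satisfies $Y_{k+1}\leq(1+C\tau^{k\beta})Y_{k}$, and $Y_{k}\leq CY_{0}$. Take $c=\lim c_{k}$.
\end{proof}

In the next result the solutions need not grow like $\xi$.

\begin{proposition}\label{BH2}
There is a universal $\eps_{1}>0$ with the following property. Let $B$ be a complex measurable matrix with $|B-\bar A|\leq\eps_{1}$. For $i=1,2$, let $\dv(B\nabla w_{i})=\dv g_{i}$ in $Q_{1}\setminus S$ and $w_{i}=0$ on $S$. Assume that
\begin{equation*}
\|\nabla w_{1}\|_{1}+\sup_{r\leq1}\|g_{1}\|_{r}\leq N,\qquad\|\nabla(w_{2}-\xi)\|_{1}+\sup_{r\leq1}\|g_{2}\|_{r}\leq\eps_{1}.
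\end{equation*}
Then $|c_{w_{2}}(\tau^{k})|\approx\tau^{k/2}\|\nabla w_{2}\|_{\tau^{k}}>0$, and the quotients $q_{k}=c_{w_{1}}(\tau^{k})/c_{w_{2}}(\tau^{k})$ satisfy
\begin{equation*}
|q_{k}|\leq CN,\qquad|q_{k+1}-q_{k}|\leq C2^{-k}N.
\end{equation*}
Besides, $\|\nabla w_{1}\|_{r}\leq CNr^{-3/4}$ and $\|\nabla w_{2}\|_{r}\leq Cr^{-3/4}$ for $r\le1$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{step} with $g=g_{i}+(\bar A-B)\nabla w_{i}$, noting that $\tau^{1/2}\leq\tau^{2\beta}\leq1/4$. With $E_{k}=E_{w_{2}}(\tau^{k})$ and $c_{k}=c_{w_{2}}(\tau^{k})$, we have $E_{0}+|c_{0}-1|\leq C\eps_{1}$ and
\begin{equation*}
E_{k+1}\leq\tfrac14E_{k}+C\eps_{1}(E_{k}+|c_{k}|+4^{-k}),\qquad|c_{k+1}-c_{k}|\leq CE_{k}.
\end{equation*}
If $C_{1}$ is large and then $\eps_{1}$ is small, induction gives
\begin{equation}\label{cone}
E_{k}\leq C_{1}\eps_{1}|c_{k}|,\qquad|c_{k+1}/c_{k}-1|\leq CC_1\eps_{1},\qquad2^{-k-1}\leq|c_{k}|\leq2\tau^{-k/4}.
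\end{equation}
This proves the claims on $w_{2}$.

Let $v_{k}=w_{1}-q_{k}w_{2}$ and $D_{k}=E_{v_{k}}(\tau^{k})/|c_{k}|$. Since $c_{v_{k}}(\tau^{k})=0$, \eqref{proj} gives
\begin{equation*}
|q_{k+1}-q_{k}|=|c_{v_{k}}(\tau^{k+1})|/|c_{k+1}|\leq CD_{k}.
\end{equation*}
Also $E_{v_{k+1}}(\tau^{k+1})\leq E_{v_{k}}(\tau^{k+1})+|q_{k+1}-q_{k}|E_{k+1}$. Lemma~\ref{step} for $v_{k}$ and \eqref{cone} then yield
\begin{equation*}
D_{k+1}\leq(\tfrac14+C\eps_{1})D_{k}+C2^{-k}(N+\eps_{1}|q_{k}|).
\end{equation*}
We have $D_{0}+|q_{0}|\leq CN$. For small $\eps_{1}$, induction gives $D_{k}\leq C2^{-k}N$ and $|q_{k}|\leq CN$. The bound on $\nabla w_{1}$ follows from $w_{1}=v_{k}+q_{k}w_{2}$.
\end{proof}

\section{Global solutions in a layered medium}
\subsection{Half-space solutions}
For a unit vector $e\in\R^{n}$, $L$ acts on functions of $y=x'\cdot e$ and $t$ through a layered $2\times2$ matrix, which is a Lipschitz function of $e$. Let $\xi_{e}$ be its normalized positive solution.

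\begin{lemma}\label{models}
There is an entire $(\bar A,0)$-solution $P_{e}=P_{e}(y,t)$, even if $\bar A$ is even, with
\begin{gather*}
\nabla'P_{e}=\xi_{e}e,\qquad|\nabla P_{e}|\leq C(|y|+|t|)^{1/2},\\
P_{e}(y,0)\approx y_{+}^{3/2},\qquad-[P_{e}]\approx|y|^{1/2}\ \text{ for }y<0.
\end{gather*}
The function $r^{-3/2}P_{e}(r\,\cdot)$ is the one associated with $\bar A(r\,\cdot)$. Changing $\bar A$ by $\eps$ in $L^{\infty}$ changes $P_{e}$ by at most $C\eps r^{3/2}$ in the norm $\|\cdot\|_{r}$. Finally, set $P_{ce}=cP_{e}$ for $c\geq0$, and $M_{b,p}=b\theta+P_{p}$ for $b\in\R$, $p\in\R^n$. Then
\begin{equation}\label{bilip}
\|M_{b,p}-M_{b',p'}\|_{r}\approx r|b-b'|+r^{3/2}|p-p'|.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: construction.} We work in the plane. On the simply connected set $\R^{2}\setminus S$ define $v$ by $\partial_{y}v=(\bar A\nabla\xi)_{t}$ and $\partial_{t}v=-(\bar A\nabla\xi)_{y}$. As $|\nabla v|\leq C\rho^{-1/2}$, we can fix the additive constant so that $|v|\leq C\rho^{1/2}$. Define $P$ by
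\begin{equation*}
P(0)=0,\qquad\partial_{y}P=\xi,\qquad\partial_{t}P=(v-\bar A^{ty}\xi)/\bar A^{tt}.
\end{equation*}
The first equation for $v$ is the compatibility condition for this system in $\R^{2}$. We have $(\bar A\nabla P)_{t}=v$, so the second equation gives $LP=0$ outside $S$. On $S$ we have $P=0$ and $[P](y)=-\int_{y}^{0}[\xi]$. The stated bounds and the scaling follow from Lemma~\ref{growth}. If $\bar A$ is even, then $\xi$ is even by uniqueness, $v$ is odd, and $P$ is even.

\emph{Step 2: dependence on the matrix.} Let $\tilde\xi,\tilde v,\tilde P$ correspond to a second matrix at distance $\eps$, which we may assume small. Lemma~\ref{step} gives $E_{\tilde\xi}(\tau r)\leq\frac14E_{\tilde\xi}(r)+C\eps$ for all $r>0$. Since $E_{\tilde\xi}$ is bounded, $\sup_r E_{\tilde\xi}(r)\leq C\eps$. Thus $\|\tilde\xi-c\xi\|_{H^{1}(Q_{5})}\leq C\eps$ for some $c>0$. Formula \eqref{green} with $h=1$ and $R=2$ gives $1=c^{2}+O(\eps)$. By scaling,
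\begin{equation*}
\|\nabla(\tilde\xi-\xi)\|_{r}\leq C\eps r^{-1/2}\qquad\text{for all }r>0.
\end{equation*}
The same bound follows for $\nabla(\tilde v-v)$. Poincar\'e's inequality in $Q_{r}\setminus S$ and a dyadic sum give $\|\tilde\xi-\xi\|_{r}+\|\tilde v-v\|_{r}\leq C\eps r^{1/2}$. Hence $\|\tilde P-P\|_{r}\leq C\eps r^{3/2}$.

\emph{Step 3: proof of \eqref{bilip}.} Take $r=1$. The upper bound follows from Step 2 and the gradient bound. For the lower bound, let $\eps$ be the left-hand side and $m(p)=\fint_{Q_{1/2}}\xi_{p/|p|}$. By (K2), the averages of $\nabla'$ satisfy $|m(p)p-m(p')p'|\leq C\eps$. The function $m\approx1$ is $0$-homogeneous and Lipschitz on the sphere. So $p\mapsto m(p)p$ has the Lipschitz inverse $p\mapsto p/m(p)$. This gives $|p-p'|\leq C\eps$, and then $|b-b'|\leq C\eps$.
\end{proof}

\begin{lemma}\label{flat}
Let $U$ be an $(A,f)$-solution in $Q_{1}$, let $1/4\leq c\leq4$, and assume that $|A-\bar A|_{\delta}+|f|_{\delta}+\|U-P_{ce}\|_{1}\leq\eps$. Then, in $B_{3/4}'$, we have $U=0$ where $x'\cdot e\leq-\omega(\eps)$ and $U>0$ where $x'\cdot e\geq\omega(\eps)$.
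\end{lemma}
\begin{proof}
Consider a sequence with $\eps\to0$. By (K4), the functions $U$ and $P_{ce}$ have a common limit along a subsequence. The bounds on $P_e(y,0)$ and on the measure $LP_{e}$ in Lemma~\ref{models} pass to this limit. Uniform convergence and Lemma~\ref{stable} give the claim.
\end{proof}

\begin{lemma}\label{integrate}
Let $U$ be an $(\bar A,0)$-solution in $Q_{2}$. Assume that on $B_2'$ it vanishes where $x_{n}\leq-1/4$ and is positive where $x_{n}\geq1/4$. Then for $p=ce_{n}$, $c\geq0$,
\begin{equation*}
\min_{b}\|U-M_{b,p}\|_{1}\leq C\|\nabla'(U-P_{p})\|_{2}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $w=U-P_{p}$, $\eps=\|\nabla'w\|_{2}$, and
\begin{equation*}
D_{1}=B_{1/8}'(e_{n}/2)\times(-1,1),\qquad D_{2}=B_{1/8}'(-e_{n}/2)\times(0,1).
\end{equation*}
Caccioppoli's inequality gives $\|\nabla\nabla'w\|_{L^{2}(D_{i})}\leq C\eps$. By the equation, the full gradient of $(\bar A\nabla w)_{n+1}$ is controlled by $\nabla\nabla'w$. So $(\bar A\nabla w)_{n+1}$ is within $C\eps$ of a constant $b_{i}$ in $L^{2}(D_{i})$, and $\|\nabla(w-b_{i}\theta)\|_{L^{2}(D_{i})}\leq C\eps$. Thus $w=a+b_{1}\theta+O(\eps)$ in $L^{2}(D_{1})$ for a constant $a$. Poincar\'e's inequality on horizontal slices extends this to $Q_{1}$. Since $w$ vanishes on the base of $D_{2}$, also $w=b_{2}\theta+O(\eps)$ in $L^{2}(D_{2})$. Comparing the two, we get $|a|\leq C\eps$.
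\end{proof}

\subsection{A Liouville theorem}
\begin{proposition}\label{liouville}
Let $U$ be an entire $(\bar A,0)$-solution with $U(0)=0$ and $\|U\|_{R}\leq CR^{\mu}$ for $R\geq1$, where $1<\mu<2$. Then either $U=b\theta-a|\theta|$ with $a\geq0$, or $U$ is a translate in $x'$ of some $M_{b,p}$ with $p\neq0$.
\end{proposition}
\begin{proof}
For $h\in\R^{n}$ let $w=U(\cdot+h)+U(\cdot-h)-2U$. By (K2) and Lemma~\ref{translate}, $\sup_{Q_{R}}w^{-}\leq C|h|^{2}R^{\mu-2}\to0$. So $U$ is convex in $x'$, and $K$ is a closed convex set containing $0$. If $K=\R^{n}$, Lemma~\ref{translate} shows that $U$ depends only on $t$, which is the first alternative. Assume $K\neq\R^{n}$.

We claim that the recession cone $K_{\infty}=\bigcap_{R>0}R^{-1}K$ has nonempty interior in $\R^{n}$. Let $N(R)=\min_{b}\|U-b\theta\|_{R}$, attained at $b_{R}$, and fix $\mu'\in(\mu,2)$. Choose $R_{k}\geq k$ maximizing $R^{-\mu'}N(R)$ on $[k,\infty)$. Since $|b_{2R}-b_{R}|\leq CN(2R)/R$, the functions $U_{k}=(U-b_{R_{k}}\theta)(R_{k}\,\cdot)/N(R_{k})$ satisfy $\|U_{k}\|_{R}\leq CR^{\mu'}$ for $R\geq1$. By (K4) they subconverge to a solution $U_{\infty}\neq0$ for a layered operator $L_\infty$, and $U_\infty$ is orthogonal to $\theta_{\infty}$ in $L^{2}(Q_{1})$. Moreover $L_{\infty}U_{\infty}=0$ outside $K_{\infty}$.

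If the claim fails, then $K_{\infty}$ has zero capacity and $L_{\infty}U_{\infty}=0$ everywhere. The solutions $(\nabla')^{2}U_{\infty}$ are $O(R^{\mu'-2})$ in $Q_R$, so they vanish. On $\R^n$, $U_{\infty}$ is then affine, nonnegative and zero at $0$, hence identically zero. By the first case, $U_{\infty}$ is a multiple of $\theta_{\infty}$. This contradiction proves the claim.

As $K+K_{\infty}=K$, the set $K$ is a Lipschitz subgraph. If $-e\in K_{\infty}$, convexity shows that $U$ is nondecreasing in the direction $e$ on $\R^n$. By Lemma~\ref{translate}, $\partial_{e}U\geq0$ everywhere. These derivatives are $H_{loc}^{1}$ solutions outside $K$ which vanish on $K$, so by (K5) they are multiples of one function. Since such vectors $e$ span $\R^{n}$, $U$ depends on $t$ and on a single tangential variable. After a translation and a rotation, $K=S$ and $\nabla'U=c\,\xi e_{n}$ with $c>0$. Lemma~\ref{integrate}, applied at every scale, finishes the proof.
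\end{proof}

\section{Expansion at regular points}
\subsection{Improvement of flatness}
\begin{lemma}\label{frozen}
Let $\bar U$ be an $(\bar A,0)$-solution in $Q_{1}$ with $\|\bar U-P_{p}\|_{1}\leq\eps$, where $p=ce$ and $1/2\leq c\leq2$. If $\eps$ is small, there are $d,b'\in\R$ and $p'\in\R^n$ with $|d|+|b'|+|p'-p|\leq\omega(\eps)$ and
\begin{equation*}
\|\bar U(de+\cdot)-M_{b',p'}\|_{r}\leq Cr^{3/2+\beta}\qquad(0<r\leq1/2).
\end{equation*}
\end{lemma}
\begin{proof}
\emph{Step 1: monotonicity.} Take $e=e_{n}$. Let $\nu\in\R^{n}$ be a unit vector with $\nu_{n}\geq1/2$, and let $w=(\bar U(\cdot+h\nu)-\bar U)/h$ for small $h>0$. By (K2) and Lemma~\ref{translate}, $w\geq-C\eps$ in $\overline{Q_{1/2}}$. Fix a small universal $\kappa$ with $C_{2}\kappa^{2}\leq1/64$. Interior estimates and Lemma~\ref{growth} give $w\geq c_{1}>0$ in $\overline{Q_{1/2}}\cap\{|t|\geq\kappa\}$. For $z\in B_{1/4}'$, the function
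\begin{equation*}
w+(c_{1}/C_{2})\,q(x'-z,t)
\end{equation*}
is a supersolution in $Q_{1/2}\setminus K$. By \eqref{barrier} it is nonnegative on $K$, and also on $\partial Q_{1/2}$ if $\eps$ is small. Evaluating at $x'=z$ gives $w(z,t)\geq0$. Hence $\partial_{\nu}\bar U\geq0$ in $Q_{1/4}$.

\emph{Step 2: tangential derivatives.} By Step 1 and Lemma~\ref{flat}, near the origin $K$ is the subgraph of a function $\gamma$ with Lipschitz constant at most $1$, and $d=\gamma(0)$ satisfies $|d|\leq\omega(\eps)$. By (K5), the ratios $\partial_{i}\bar U/\partial_{n}\bar U$, $i<n$, are $C^{3\beta}$. They give the slopes of the positive level sets of $\bar U$ in $\R^n$, so $\gamma\in C^{1,3\beta}$. Move $de_{n}$ to the origin and rotate so that the normal there is $e_{n}$. In a universal neighborhood,
\begin{equation*}
|\nabla\gamma|\leq C|x''|^{3\beta},\qquad|\partial_{i}\bar U|\leq C|x|^{3\beta}\partial_{n}\bar U\quad(i<n).
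\end{equation*}
The function $u(x)=\partial_{n}\bar U(x+\gamma(x'')e_{n})$ vanishes on $S$, and outside $S$ it solves $Lu=\dv g$ with $|g|\leq C|x|^{3\beta}|\nabla u|$. Proposition~\ref{BH1} gives $\|u-c'\xi\|_{r}\leq Cr^{1/2+\beta}$ with $0\leq c'\leq C$. Undoing the shift changes $\xi$ by at most $Cr^{1+3\beta}\|\nabla\xi\|_{2r}$. Thus $\|\nabla'(\bar U-P_{p'})\|_{r}\leq Cr^{1/2+\beta}$ for $p'=c'e_{n}$.

\emph{Step 3: conclusion.} For small $r$, Lemma~\ref{integrate} gives $b_{r}$ with $\|\bar U-M_{b_{r},p'}\|_{r}\leq Cr^{3/2+\beta}$. Then $|b_{r}-b_{r/2}|\leq Cr^{1/2+\beta}$, and the limit $b'$ along dyadic radii gives the expansion. In the original coordinates, \eqref{bilip} gives for $r\le 1/2$
\begin{equation*}
r|b'|+r^{3/2}|p'-p|\leq C(r^{3/2+\beta}+r^{-(n+1)/2}\eps+|d|).
\end{equation*}
Hence $|b'|+|p'-p|\leq\omega(\eps)$.
\end{proof}

Set $k_0=(n+4)/2$ and $\eta=1/(8k_0)$.

\begin{lemma}\label{improve}
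There is a universal $\eps_{0}>0$ as follows. Let $U$ be an $(A,f)$-solution in $Q_{2}$ with $0\in\Gamma$ and
\begin{equation*}
\|U-P_{p}\|_{2}\leq\eps_{0},\qquad 1/2\leq|p|\leq2,\qquad|A-\bar A|_{\delta}+|f|_{\delta}\leq\sigma,\qquad 0<\sigma\leq\eps_{0}.
\end{equation*}
Then there are $b',p'$ such that
\begin{equation*}
\|U-M_{b',p'}\|_{r}\leq C\sigma^{\eta\beta}r^{3/2}\qquad\text{for }\sigma^{3\eta}\leq r\leq2\sigma^{\eta}.
\end{equation*}
If $U$ and $\bar A$ are even, one can take $b'=0$.
\end{lemma}
\begin{proof}
Let $\bar U$ be the $(\bar A,0)$-solution in $Q_{1}$ with the boundary values of $U$. By (K2), $\|U-\bar U\|_{1}\leq C\sigma$. Lemma~\ref{frozen} then gives
\begin{equation}\label{shifted}
r^{-3/2}\|U(de+\cdot)-M_{b',p'}\|_{r}\leq C(r^{\beta}+\sigma r^{-k_0}).
\end{equation}
Suppose that $|d|>\sigma^{4\eta}$, and put $r=2|d|$. The function $r^{-3/2}(U-b'\theta)(de+r\,\cdot)$ is a solution whose field is $r^{-1/2}(f-b'(A-\bar A)\nabla\theta)(de+r\,\cdot)$. It satisfies the hypothesis of Lemma~\ref{flat} for $P_{p'}$, with error $C(|d|^{\beta}+\sigma^{1/2})\leq\omega(\eps_{0})$. But one of $\pm e/2$ is on its free boundary, which is impossible for small $\eps_{0}$.

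Thus $|d|\leq\sigma^{4\eta}$. For $r$ in the stated range, removing the shift in \eqref{shifted} costs $C|d|/r\leq C\sigma^{\eta}$, and $\sigma r^{-k_0}\leq\sigma^{5/8}$. This proves the estimate. In the even case, take even parts.
\end{proof}

\subsection{Blow-up}
We now treat Theorems~\ref{even} and~\ref{general} together. Replacing $U$ by $U-\psi$ and $f$ by $f-A\nabla\psi$, we assume $\psi=0$. Put $\iota=0$ in Theorem~\ref{even} and $\iota=1/2$ in Theorem~\ref{general}, so that $A\in\Ct^{s+\iota}$.

For $z\in\Gamma$ let $A_{z}=A(z,t)$ and $f_{z}=f(z,t)$. Let $\theta_{z}$ and $P^{z}_p$ be associated with $A_{z}$, and set
\begin{equation*}
\Theta_{z,b}(t)=b\theta_{z}(t)+\int_{0}^{t}\frac{(f_{z})_{n+1}}{A_{z}^{n+1,n+1}}.
\end{equation*}
When $\iota=0$ we only use $b=0$, so that $\Theta_{z,b}=0$. The field $A_{z}\nabla\Theta_{z,b}-f_{z}$ is divergence free. Hence, for $N>0$, the rescaling $N^{-1}(U-\Theta_{z,b})(z+r\,\cdot)$ is an $(\tilde A,\tilde f)$-solution, with
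\begin{equation*}
\tilde A=A(z+r\,\cdot),\qquad\tilde f=\frac rN\big(f-f_{z}-(A-A_{z})\nabla\Theta_{z,b}\big)(z+r\,\cdot).
\end{equation*}
These data satisfy the hypotheses of the same theorem, and on fixed cylinders
\begin{equation}\label{rescale}
|\tilde A-\tilde A_{0}|_{\iota+\delta}\leq Hr^{\iota+\delta},\qquad|\tilde f|_{1/2+\delta}\leq H(1+|b|)r^{3/2+\delta}/N,
\end{equation}
where $H=C(|A-A_{0}|_{\iota+\delta}+|f|_{1/2+\delta})$.

\begin{lemma}\label{blowup}
Let $0$ be a regular point and $\eps>0$. After such a rescaling at $0$ and a rotation of $\R^{n}$, we have in $Q_{8}$
\begin{equation}\label{normal}
\sup|U-P^{0}_{e_{n}}|+|A-A_{0}|_{\iota+\delta}+|f|_{1/2+\delta}\leq\eps.
\end{equation}
In the analytic case we can also ensure that $A-A_{0}$, $f$, $\nabla'A$ and $\nabla'f$ are holomorphic in $x'$ and bounded by $\eps$ for $x'\in\mathbb{C}^{n}$, $|x'|<8$, $|t|<8$.
\end{lemma}
\begin{proof}
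Let $\mu=(3+\delta)/2$ and $N(r)=\min_{b}\|U-\Theta_{0,b}\|_{r}$, attained at $b_{r}$. When $\iota=0$, $b_{r}=0$ by parity. We have $|b_{r}-b_{r'}|\leq CN(r)/r$ for $r/2\leq r'\leq r$. If $r^{-\mu}N(r)$ were bounded, then $b_{r}$ would be bounded, and (K1) with \eqref{rescale} would give $\sup_{B_{r}'}U\leq Cr^{\mu}$. This is excluded at a regular point.

So there are $r_{k}\to0$ such that $m_{k}=r_{k}^{-\mu}N(r_{k})\to\infty$ and $N(r)\leq m_{k}r^{\mu}$ for $r_{k}\leq r\leq1/2$. Summing over dyadic scales, we get $1+|b_{r_{k}}|\leq Cm_{k}$. In the same way, the rescalings $U_{k}$ with parameters $r_{k},b_{r_{k}},N(r_{k})$ satisfy $\|U_{k}\|_{R}\leq CR^{\mu}$ for $1\leq R\leq1/(2r_{k})$. The right-hand sides of \eqref{rescale} tend to $0$. So do the complex bounds in the analytic case, which are $O(r_{k}+m_{k}r_{k}^{2}/N(r_{k}))$.

By (K4), $U_{k}$ subconverges to an entire solution $U_\infty$ for a layered matrix, and $U_\infty$ is not a multiple of $\theta$. By Lemma~\ref{stable}, it cannot vanish near $0$ in $\R^n$ with $[U_\infty](0)<0$. Proposition~\ref{liouville} leaves only $U_\infty=M_{b,ce}$ with $c>0$. The half-space solutions $P_{e}^{(k)}$ of $A_{0}(r_{k}\,\cdot)$ also subconverge. Their limit has contact set $\{x'\cdot e\leq0\}$, so it equals $M_{b',c'e}$ with $c'>0$. Thus $U_{k}-b''\theta_{k}-(c/c')P_{e}^{(k)}\to0$ locally uniformly for some $b''$, and $b''=0$ in the even case. It remains to multiply $N(r_{k})$ by $c/c'$ and to change $b_{r_{k}}$ by $b''N(r_{k})/r_{k}=O(m_{k})$.
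\end{proof}

\subsection{Initial regularity}
From now on we assume \eqref{normal} with a small universal $\eps$.

\begin{proposition}\label{expansion}
Let $\delta_{1}=\delta\eta\beta/4$. For each $z\in\Gamma\cap B_{2}'$ there are $b_{z},p_{z}$ with $|b_{z}|+|p_{z}-e_{n}|\leq\omega(\eps)$, and $b_{z}=0$ if $\iota=0$, such that $U_{z}=\Theta_{z,b_{z}}+P_{p_{z}}^{z}$ satisfies
\begin{equation}\label{exp}
r^{-1}\|U(z+\cdot)-U_{z}\|_{r}+\|\nabla U(z+\cdot)-\nabla U_{z}\|_{r}\leq\omega(\eps)r^{1/2+\delta_{1}}\qquad(r\leq1).
\end{equation}
In $B_{1}'$ we have $K=\{x_{n}\leq\gamma(x'')\}$, where $\gamma\in C^{1,\delta_{1}}$, $\|\gamma\|_{C^{1}}\leq\omega(\eps)$, and $p_{z}$ is normal to $\Gamma$ at $z$.
\end{proposition}
\begin{proof}
Let $u=U(z+\cdot)-\Theta_{z,0}$; the functions $M_{b,p}$ below refer to $A_{z}$. Lemma~\ref{flat} gives $|z_{n}|\leq\omega(\eps)$. By Lemma~\ref{models}, $\|u-M_{0,e_{n}}\|_{2}\leq\sigma_{0}$ for some $\sigma_{0}=\omega(\eps)$, which we take to be at least a large multiple of $\eps$. Define
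\begin{equation*}
r_{0}=1,\qquad\sigma_{k}=\sigma_{0}r_{k}^{\delta},\qquad r_{k+1}=\sigma_{k}^{\eta}r_{k}.
\end{equation*}
Then $\sigma_{k+1}=\sigma_{k}^{1+\eta\delta}\geq\sigma_{k}^{2}$ and $r_{k+2}\geq\sigma_{k}^{3\eta}r_{k}$. Starting from $(b_0,p_0)=(0,e_n)$, we construct $M_{k}=M_{b_{k},p_{k}}$ with
\begin{equation}\label{iter}
\|u-M_{k}\|_{r}\leq C\sigma_{k}^{\eta\beta/2}r^{3/2}\qquad\text{for }r_{k+1}\leq r\leq2r_{k}.
\end{equation}
This holds for $k=0$ because $\sigma_{0}r_{1}^{-k_0}=\sigma_{0}^{7/8}$. Suppose that it holds for $k$, with $|b_{k}|+|p_{k}-e_{n}|\leq1/2$. By \eqref{rescale}, Lemma~\ref{improve} applies to $r_{k}^{-3/2}(u-b_{k}\theta_{z})(r_{k}\,\cdot)$ with $\sigma=\sigma_{k}$. It gives \eqref{iter} for $k+1$, with a constant independent of $k$. By \eqref{bilip} at the scale $r_{k+1}$,
\begin{equation*}
|p_{k+1}-p_{k}|+r_{k+1}^{-1/2}|b_{k+1}-b_{k}|\leq C\sigma_{k}^{\eta\beta/2}.
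\end{equation*}
These bounds have sum $\omega(\eps)$, so the induction continues and $M_{k}$ converges to some $M=M_{b_{z},p_{z}}$. For $r$ as in \eqref{iter},
\begin{equation*}
r^{-3/2}\|u-M\|_{r}\leq C\sigma_{k}^{\eta\beta/2}\leq C(\sigma_{0}r^{\delta})^{\eta\beta/4}.
\end{equation*}
The gradient bound follows from (K2), since $P_{p_{z}}^{z}(\cdot-z)$ is a solution for $A$ with the field $(A-A_{z})\nabla P_{p_{z}}^{z}(\cdot-z)$.

Lemma~\ref{flat} at all scales now gives $|(z'-z)\cdot p_{z}|\leq\kappa|z'-z|$ for $z'\in\Gamma\cap B'_{1/2}(z)$, where $\kappa\leq\omega(\eps)$ and $\kappa\to0$ as $z'\to z$. Together with Lemma~\ref{flat} in $Q_8$, this shows that $K$ is the subgraph of a differentiable function with normal $p_{z}$. Finally let $r=|z-z'|$. By \eqref{exp} at both points, the vector $r^{-1/2}\fint_{z+Q_{r}}\nabla'U$ has length $\approx1$ and lies within $Cr^{\delta_{1}}$ of positive multiples of both $p_{z}$ and $p_{z'}$. Hence $\gamma\in C^{1,\delta_{1}}$.
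\end{proof}

\section{Proof of Theorem~\ref{even} and Theorem~\ref{general}(i)}
In this section constants may depend on $s$ and on the norms of the data. Let $\Phi(x)=x+\gamma(x'')e_{n}$ and
\begin{equation*}
V=U\circ\Phi,\quad G=(\nabla U)\circ\Phi,\quad\hat A=A\circ\Phi,\quad\hat f=f\circ\Phi,\quad T=\hat AG-\hat f.
\end{equation*}
We view $\nabla\gamma$ as a vector in $\R^{n+1}$. Then $V=0$ on $S$, and
\begin{equation}\label{straight}
\nabla V=G+G_{n}\nabla\gamma,\qquad\dv\big(T-(T\cdot\nabla\gamma)e_{n}\big)=0\ \text{ outside }S.
\end{equation}
Now $z$ denotes a point of the edge $\R^{n-1}$ with $|z|<1/2$, and $A_{z},f_{z},U_{z},b_z$ refer to $\Phi(z)$. Define
\begin{gather*}
J_{z}w=w-w_{n}\nabla\gamma(z),\qquad B_{z}=J_{z}^{\top}A_{z}J_{z},\qquad L_{z}=\dv(B_{z}\nabla\,\cdot\,),\\
G^{z}=(\nabla U_{z})(0,x_{n},t),\qquad T^{z}=A_{z}G^{z}-f_{z},\qquad\xi_{z}=G^{z}_{n}.
\end{gather*}
The matrix $B_{z}$ is layered, and $U_z$ is constant along the tangent space of $\Gamma$. It follows that $\xi_{z}$ is a positive solution for $L_{z}$ outside $S$, equal to the normalized one up to a factor $\approx1$, and that
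\begin{equation}\label{dT}
\partial_{n}T^{z}=A_{z}J_{z}\nabla\xi_{z}.
\end{equation}
We have $|G^{z}|\leq C\rho^{1/2-\iota}$. On $z+Q_{r}$, the map $\Phi$ differs from its linearization by a shift in $x_n$ of size $O(r^{1+\delta_{1}})$, and $\|\partial_{n}G^{z}\|_{r}\leq Cr^{-1/2}$. So \eqref{exp} gives
\begin{equation}\label{GT}
\|G-G^{z}\|_{z,r}+\|T-T^{z}\|_{z,r}\leq Cr^{1/2+\delta_{1}},\qquad\|G\|_{z,r}\leq Cr^{1/2-\iota}.
\end{equation}

Let $h\in\R^{n-1}$. For a function $H$, which may depend on $z$ and $h$, we write $H=\OO(a)$ if
\begin{equation*}
\|H\|_{z,r}\leq C\Big(1+\frac{|h|}{r}\Big)^{1/2-\beta}(r+|h|)^{1/2+a}
\end{equation*}
for all small $r$ and $|h|$, locally uniformly in $z$. Multiplication by a function of size $(|x-z|+|h|)^{a'}$ maps $\OO(a)$ to $\OO(a+a')$. If $H$ does not depend on $z$, the property is preserved by shifts by fixed multiples of $h$.

\smallskip
\emph{Step 1: first differences.} Let $\delta_{2}=\delta_{1}/4$, and let $H$ be $G$ or $T$. We claim that, for each fixed $j\ge1$,
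\begin{equation}\label{first}
H(\cdot+jh)-H^{z}=\OO(\delta_{2}),\qquad\text{and hence }\Delta_{h}^{j}H=\OO(\delta_{2}).
\end{equation}
For $r\geq|h|$ this follows from \eqref{GT}. For $r<|h|$, by \eqref{GT} at $z'=z+jh$, it suffices to estimate $H^{z'}-H^{z}$. This function depends only on $(x_{n},t)$, so
\begin{equation*}
\|H^{z'}-H^{z}\|_{r}\leq C\frac{|h|}{r}\|H^{z'}-H^{z}\|_{|h|}\leq C\frac{|h|}{r}|h|^{1/2+\delta_{1}}.
\end{equation*}
Since $T^{z}_{n+1}=b_{z}+O(\rho^{1/2})$, \eqref{GT} also gives $|b_{z}-b_{z'}|\leq C|h|^{1/2}$. The formulas for $\Theta_{z,b}$ and $T^z$ and the bound $|\nabla P|\le C\rho^{1/2}$ then show that $|H^{z'}-H^{z}|\leq C|h|^{1/2}$ in $Q_{|h|}$. The geometric mean of the two bounds, with weights $1/4$ and $3/4$, proves \eqref{first}, because $\beta<1/4$.

In particular, the following statement holds for $\sigma=\delta_{2}$:
\begin{equation}\label{IH}
\gamma\in\C_{loc}^{1+\sigma},\qquad\Delta_{h}^{m}G=\OO(\sigma)\ \text{ for all large integers }m.
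\end{equation}
We assume \eqref{IH} for some $\sigma\in[\delta_2,s)$ and prove it for $\sigma'=\min\{s,\sigma+\delta_{2}\}$. Finitely many repetitions give $\gamma\in\C^{s+1}_{loc}(\{|x''|<1/2\})$, which proves the theorems.

\smallskip
\emph{Step 2: products.} We use the Leibniz rule
\begin{equation*}
\Delta_{h}^{m}(uv)=\sum_{j=0}^{m}\binom mj\,\Delta_{h}^{j}u\;(\Delta_{h}^{m-j}v)(\cdot+jh).
\end{equation*}
We take $m$ so large that the high order estimates already obtained apply to all differences of order at least $m/2$. Since $\sigma'+1/2<1+\sigma$, (K6) gives $\hat A\in\Ct^{\sigma'+\iota}$ and $\hat f\in\Ct^{\sigma'+1/2}$ locally.

Consider $\hat AG$. The terms with $1\leq j\leq m/2$, as well as $(\hat A-A_{z})\Delta_{h}^{m}G$, are $\OO(\sigma+\delta)$. The terms with $j>m/2$ have norm at most $C|h|^{\sigma'+\iota}r^{1/2-\iota}$ by \eqref{GT}. Also $|\Delta_h^m\hat f|\le C|h|^{\sigma'+1/2}$. Therefore, for all large $m$,
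\begin{equation}\label{prod1}
\Delta_{h}^{m}T=A_{z}\Delta_{h}^{m}G+\OO(\sigma'),\qquad\text{and in particular }\Delta_{h}^{m}T=\OO(\sigma).
\end{equation}
Now increase $m$, set $g=\Delta_{h}^{m}\gamma$, and let $H$ be a component of $G$ or $T$. Then
\begin{equation}\label{prod2}
\Delta_{h}^{m}(\nabla\gamma\,H)=\nabla\gamma(z)\,\Delta_{h}^{m}H+\nabla g\,H^{z}+\OO(\sigma').
\end{equation}
Indeed, the error from $j=0$ and the terms with $1\leq j\leq m/2$ are $\OO(\sigma+\delta_{1})$. The terms with $m/2<j<m$ and the error from $j=m$ are $|h|^{\sigma}\OO(\delta_{2})$ by \eqref{first}.

\smallskip
\emph{Step 3: a linear equation.} Let $W=\Delta_{h}^{m}V$. The first identity in \eqref{straight} and \eqref{prod2} give
\begin{equation}\label{DG}
\Delta_{h}^{m}G=J_{z}(\nabla W-\xi_{z}\nabla g)+\OO(\sigma').
\end{equation}
The second identity, together with \eqref{prod1}--\eqref{DG}, gives outside $S$
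\begin{equation*}
\dv\big(B_{z}(\nabla W-\xi_{z}\nabla g)\big)-\partial_{n}T^{z}\cdot\nabla g=\dv\OO(\sigma').
\end{equation*}
By \eqref{dT} and $J_{z}\nabla g=\nabla g$, we have $\partial_{n}T^{z}\cdot\nabla g=B_{z}\nabla\xi_{z}\cdot\nabla g=\dv(gB_{z}\nabla\xi_{z})$ there. Hence, for every large $m$, the function $Z_{m}=W-g\xi_{z}=\Delta_{h}^{m}(V-\gamma\xi_{z})$ satisfies
\begin{equation}\label{good}
L_{z}Z_{m}=\dv\OO(\sigma')\ \text{ outside }S,\qquad Z_{m}=0\ \text{ on }S.
\end{equation}

\smallskip
\emph{Step 4: scales above $|h|$.} Fix such an $m$ and an integer $l>s+1+n/2$. We claim that
\begin{equation}\label{large}
\|\nabla Z_{m+l}\|_{z,r}\leq Cr^{1/2+\sigma'}\qquad\text{for small }r\geq|h|.
\end{equation}
If $L_{z}Y=0$ in $(z+Q_{R})\setminus S$ and $Y=0$ on $S$, the same is true of the $x''$-derivatives of $Y$. Caccioppoli's inequality then gives, for $R\geq2(l+1)r$,
\begin{equation}\label{smooth}
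\|\nabla\Delta_{h}^{l}Y\|_{z,r}\leq C(r/R)^{l-(n+1)/2}\|\nabla Y\|_{z,R}.
\end{equation}
Fix a small $R_{0}$ and put $R_{k}=2^{-k}R_{0}$. Let $k^*$ be the last index with $R_{k^*}\geq2(l+1)r$. For $k\leq k^*$, let $Y_{k}$ solve $L_{z}Y_{k}=0$ in $(z+Q_{R_{k}})\setminus S$ with the boundary values of $Z_{m}$. By \eqref{good}, $\|\nabla(Z_{m}-Y_{k})\|_{z,R_{k}}\leq CR_{k}^{1/2+\sigma'}$, and $\|\nabla Y_{0}\|_{z,R_{0}}\leq C$. Apply $\Delta_{h}^{l}$ to
\begin{equation*}
Z_{m}=Y_{0}+\sum_{k<k^*}(Y_{k+1}-Y_{k})+(Z_{m}-Y_{k^*}).
\end{equation*}
We estimate the last term directly and the others by \eqref{smooth}. The result is at most $C\sum_{k\leq k^*}(r/R_{k})^{l-(n+1)/2}R_{k}^{1/2+\sigma'}\leq Cr^{1/2+\sigma'}$.

\smallskip
\emph{Step 5: scales below $|h|$.} From here on $Z,W,g$ refer to the order $m+l$. By \eqref{good} and \eqref{large}, Proposition~\ref{BH1} applies after rescaling $z+Q_{|h|}$ to unit size. It gives a constant $c$ with
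\begin{equation}\label{small}
|c|\leq C|h|^{1+\sigma'},\qquad\nabla(Z-c\xi_{z})=\OO(\sigma'),
\end{equation}
where the range $r\geq|h|$ is covered by \eqref{large} and the bound on $c$. Now
\begin{equation*}
Z-c\xi_{z}=W-(g-g(z))\xi_{z}-(c+g(z))\xi_{z}.
\end{equation*}
Fix $h$ and let $r\to0$. In the norm $\|\cdot\|_{z,r}$, the gradient of the left-hand side is $o(r^{-1/2})$, and the gradients of the first two terms on the right are bounded. Since $\|\nabla\xi_{z}\|_{r}\approx r^{-1/2}$, we must have $c=-g(z)$. Thus
\begin{equation*}
|\Delta_{h}^{m+l}\gamma(z)|\leq C|h|^{1+\sigma'},
\end{equation*}
and $\gamma\in\C_{loc}^{1+\sigma'}$ by (K6). Consequently $|\nabla g|\leq C|h|^{\sigma'}$, and \eqref{small} gives $\nabla W=\OO(\sigma')$. By \eqref{DG}, $\Delta_{h}^{m+l}G=\OO(\sigma')$. This proves \eqref{IH} for $\sigma'$.\qed

\section{Proof of Theorem~\ref{general}(ii)}
We assume the analytic normalization of Lemma~\ref{blowup}. Let $\xi$ be the normalized solution for $A_{0}$, and $Q=Q_{1/2}$. For $j\leq n$, the derivative $u_{j}=\partial_{j}U$ is in $H_{loc}^{1}$, vanishes on $K$, and satisfies
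\begin{equation}\label{deriv}
\dv(A\nabla u_{j})=\dv(\partial_{j}f-\partial_{j}A\,\nabla U)\ \text{ outside }K.
\end{equation}
By (K2), \eqref{normal} and Caccioppoli's inequality in the straight slit domain,
\begin{equation}\label{close}
\|u_{j}\circ\Phi-\delta_{jn}\xi\|_{H^{1}(Q)}\leq\omega(\eps).
\end{equation}
We recover $\partial_tU$ from $v=(A\nabla U-f)_{n+1}$. With $X^{j}=\partial_{j}(A\nabla U-f)$, in $\{t\neq0\}$ we have
\begin{equation}\label{conormal}
\nabla v=\mathcal{R}(X):=\Big(X^{1}_{n+1},\dots,X^{n}_{n+1},-\sum_{j\leq n}X^{j}_{j}\Big).
\end{equation}

\smallskip
\emph{Step 1: complex changes of variables.} Let $D=\{|x''|\leq1/8\}\subset\R^{n-1}$. Fix a cutoff $\chi(x'')$ supported in the interior of $D$ and a cutoff $\zeta(x_{n},t)$ supported in $\{\rho<1/8\}$, both equal to $1$ near the origin. Let $\mathcal{G}$ be the Banach space of fields $G:Q\to\mathbb{C}^{n+1}$ with
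\begin{equation*}
\|G\|_{\mathcal{G}}=\|G\|_{L^{2}(Q)}+\sup_{z\in D,\ r\leq1/4}\|G\|_{z,r}<\infty.
\end{equation*}
We consider $a\in\mathbb{C}^{n-1}$, $p\in C(D;\mathbb{C}^{n-1})$ and $G\in\mathcal{G}$ with
\begin{equation}\label{ball}
|a|<\eps_{2},\qquad\|(p,G)\|:=\max\{\|p\|_{L^\infty}/\eps_{2},\ \|G\|_{\mathcal{G}}/M\}<1.
\end{equation}
The constants $\eps_{2}$ and $M$ will be universal, and $\eps$ is chosen after them. Extend $p$ by zero and put
\begin{equation*}
g(x'')=\int_{-\infty}^{x_{1}}p_{1}\,dx_{1},\qquad\Psi=\Phi+\zeta\,(\chi a+ge_{n}).
\end{equation*}
Let $J$ be the matrix obtained from the formula for $D\Psi$ by writing $p$ in place of $\nabla g$, and let
\begin{equation*}
B=(\det J)J^{-1}(A\circ\Psi)J^{-\top}.
\end{equation*}
The map $\Psi$ does not change $t$. Hence $B$, and the compositions of $A,f,\nabla'A,\nabla'f$ with $\Psi$, are well defined holomorphic functions of $(a,p)$ with values in $L^{\infty}(Q)$. Moreover $|B-A_{0}|\leq C\eps_{2}+\omega(\eps)$.

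\smallskip
\emph{Step 2: a holomorphic map.} Let $f^{j}=(\partial_{j}f)\circ\Psi-((\partial_{j}A)\circ\Psi)G$, so that $\|f^{j}\|_{\mathcal{G}}\leq C\eps(1+M)$. By the Lax--Milgram lemma, there is a unique $w_{j}$ with
\begin{equation*}
\dv(B\nabla w_{j})=\dv\big((\det J)J^{-1}f^{j}\big)\ \text{ in }Q\setminus S,\qquad w_{j}-u_{j}\circ\Phi\in H_{0}^{1}(Q\setminus S).
\end{equation*}
It depends holomorphically on $(a,p,G)$. By \eqref{close},
\begin{equation*}
\|w_{j}-\delta_{jn}\xi\|_{H^{1}(Q)}\leq C\eps_{2}\delta_{jn}+(1+M)\omega(\eps).
\end{equation*}
Fix $\eps_{2}$ small. When $(1+M)\omega(\eps)$ is small, Proposition~\ref{BH2} applies to each pair $(w_{i},w_{n})$, $i<n$, in every cylinder $z+Q_{1/4}$ with $z\in D$. Let $\mathbf q_{i}(z)$ be the limit of the quotients. The convergence is uniform in $z$ and $(a,p,G)$. So $\mathbf q\in C(D;\mathbb{C}^{n-1})$ depends holomorphically on $(a,p,G)$, and $|\mathbf q|\leq(1+M)\omega(\eps)$. Set
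\begin{equation*}
p^{*}=-\mathbf q-(a\cdot\mathbf q)\nabla\chi-\nabla\gamma.
\end{equation*}

Next let $\tilde X^{j}=(A\circ\Psi)J^{-\top}\nabla w_{j}-f^{j}$ and $Y=J^{\top}\mathcal{R}(\tilde X)$. Fix balls $O^{\pm}\subset Q^{\pm}\setminus Q_{1/4}$, and define for $x\in Q^{\pm}$
\begin{equation*}
\tilde v(x)=\fint_{O^{\pm}}v\circ\Phi+\fint_{O^{\pm}}\int_{0}^{1}Y(o+\kappa(x-o))\cdot(x-o)\,d\kappa\,do.
\end{equation*}
Define $G^{*}$ by
\begin{equation*}
G_{j}^{*}=w_{j}\quad(j\leq n),\qquad\big((A\circ\Psi)G^{*}-f\circ\Psi\big)_{n+1}=\tilde v.
\end{equation*}
The last term of $\tilde v(x)$ is at most $C\int_{Q}|Y(y)||x-y|^{-n}dy$; see the proof of \cite[Lemma 7.16]{GT01}. Proposition~\ref{BH2} gives $\|\nabla w_{j}\|_{z,r}+\|Y\|_{z,r}\leq Cr^{-3/4}$. Thus $\|w_{j}\|_{z,r}\leq Cr^{1/4}$. Splitting the potential into $z+Q_{2r}$ and dyadic annuli, we also get
\begin{equation*}
\|\tilde v\|_{z,r}\leq C+C\sum_{k\ge0,\ 2^{k}r\leq1}(2^{k}r)^{1/4}\leq C.
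\end{equation*}
Hence $\|G^{*}\|_{\mathcal{G}}\leq C_{*}$, with $C_{*}$ universal and independent of $M$. The map to $G^{*}$ is holomorphic into $L^{2}$ and bounded into $\mathcal{G}$, so by Cauchy's estimates it is holomorphic into $\mathcal{G}$.

Take $M\geq4C_{*}$ and then $\eps$ small. The map $\mathcal{T}_{a}(p,G)=(p^{*},G^{*})$ sends the unit ball in \eqref{ball} into the ball of radius $1/4$. By Cauchy's estimate, its derivative has norm at most $1/3$ on the closed ball of radius $1/4$. So it has a unique fixed point there. This point is the uniform limit of $\mathcal{T}_{a}^{k}(0)$, and is therefore holomorphic in $a$.

\smallskip
\emph{Step 3: real parameters.} For small real $a$, set
\begin{equation*}
\gamma_{a}(x'')=\gamma(x''+\chi(x'')a),\qquad p_{a}=\nabla(\gamma_{a}-\gamma).
\end{equation*}
For $p=p_a$ we have $g=\gamma_{a}-\gamma$ and $J=D\Psi$. The map $\Psi$ is a $C^{1}$ diffeomorphism close to the identity. It equals $\Phi$ outside $Q_{1/4}$, preserves $t$, and maps the edge onto $\Gamma\cap\Phi(Q)$. Hence it maps $S\cap Q$ onto $K\cap\Phi(Q)$. Let $G_{a}=(\nabla U)\circ\Psi$. By \eqref{exp}, $\|G_{a}\|_{\mathcal{G}}$ is universally bounded, so we may assume that $M$ was chosen with $\|(p_{a},G_{a})\|\leq1/4$.

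For this input, \eqref{deriv} and uniqueness give $w_{j}=u_{j}\circ\Psi$. By \eqref{conormal}, $Y=\nabla(v\circ\Psi)$ in $Q^\pm$. So $\tilde v=v\circ\Psi$ and $G^{*}=G_{a}$.

Let $z\in D$ and $z^{*}=z+\chi(z)a$. By \eqref{exp} at $\Psi(z)$, the function $w=w_{i}+\partial_{i}\gamma(z^{*})w_{n}$ satisfies $\|w\|_{z,r}\leq Cr^{1/2+\delta_{1}}$, while $\|w_{n}\|_{z,r}\geq cr^{1/2}$. By the inequalities of Caccioppoli and Poincar\'e, $r^{1/2}\|\nabla w\|_{z,r}\to0$ and $r^{1/2}\|\nabla w_{n}\|_{z,r}\geq c$. Along the scales of Proposition~\ref{BH2}, $c_{w}$ therefore tends to $0$ and $|c_{w_{n}}|$ is bounded below. Thus $\mathbf q(z)=-\nabla\gamma(z^{*})$, and the chain rule gives $p^{*}=p_{a}$.

So $(p_{a},G_{a})$ is the fixed point of $\mathcal{T}_{a}$. It follows that $p_{a}(0)=\nabla\gamma(a)-\nabla\gamma(0)$ is an analytic function of $a$.\qed

\appendix
\section{Proof of Theorem~\ref{sharp}}
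Let $P=\operatorname{Re}(x_{n}+i|t|)^{3/2}$.

\subsection{Part (i)}
This is the usual change of variables; the sharpness of the gain of one derivative is also noted in \cite{KRS17b}. For any $\gamma\in\C^{s+1}$ with $\gamma(0)=0$, the function $P\circ\Phi^{-1}$ is an even solution for $A=D\Phi\,D\Phi^{\top}\in\C^{s}$. Its free boundary is the graph of $\gamma$.

\subsection{Part (ii)}
Fix a nonzero $\gamma_{0}\in C_{c}^{\infty}(\{|x''|<1\})$ and an integer $N>s+3$. For small $\eps$, let $d(x')$ be the signed distance to the graph $\Gamma_{\eps}$ of $\eps\gamma_{0}$. In $\{|x_{n}|<2\}$, the function $d-x_{n}$ is $O(\eps)$ in every $C^{k}$ and vanishes for $|x''|\geq2$.

Write $Z=d+i|t|$, and let $\mathcal{F}_{k}$ be the span of the functions $\operatorname{Re}(Z^{k-l+1/2}\bar Z^{l})$, $l\geq0$, of the two variables $(d,t)$. They are homogeneous of degree $k+1/2$, vanish on $\{t=0,d<0\}$, and are smooth and even across $\{t=0,d>0\}$. The operator $\partial_{d}$ maps $\mathcal{F}_{k+1}$ into $\mathcal{F}_{k}$, and $\partial_{d}^{2}+\partial_{t}^{2}=4\partial_{Z}\partial_{\bar Z}$ maps $\mathcal{F}_{k+2}$ onto $\mathcal{F}_{k}$. For $t\neq0$,
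\begin{equation*}
\Delta\big(c(x')\phi(d,t)\big)=c\,(\phi_{dd}+\phi_{tt})+(2\nabla c\cdot\nabla d+c\Delta d)\phi_{d}+\phi\,\Delta c.
\end{equation*}
Start from $\operatorname{Re}Z^{3/2}$, whose error is $\Delta d\,\partial_{d}\operatorname{Re}Z^{3/2}$, and successively cancel the errors of lowest degree. This gives a finite sum $\tilde U=\operatorname{Re}Z^{3/2}+\sum c_{j}\phi_{j}$, with $\phi_{j}$ of degree at least $5/2$, such that $\Delta\tilde U$ contains only terms of degree greater than $N$. All their coefficients, and the $c_j$, are $O(\eps)$ in every $C^{k}$ and vanish for $|x''|\geq2$.

Let $U_{\eps}=P+\zeta(\rho)(\tilde U-P)$, where the cutoff $\zeta$ equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. On the thin space, $U_{\eps}>0$ where $d>0$, while $U_{\eps}=0$ and $\partial_{t}U_{\eps}(x',0^{+})<0$ where $d<0$. So $U_{\eps}$ is an even solution for $A=I$ with free boundary $\Gamma_{\eps}$. Its right-hand side $F_{\eps}$ is even and supported in $\{|x''|\leq2,\rho\leq1\}$. With $\ell=\min\{1,\operatorname{dist}(\cdot,\Gamma_{\eps})\}$,
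\begin{equation}\label{Feps}
|D^{j}F_{\eps}|\leq C\eps\,\ell^{N-j}\qquad(t\neq0,\ j\leq N).
\end{equation}

Let $r_{k}=2^{-k}$, $z_{k}=10r_{k}e_{1}$, $\eps_{k}=\eps r_{k}^{s}$, and
\begin{equation*}
U=P+\sum_{k\geq1}r_{k}^{3/2}(U_{\eps_{k}}-P)\Big(\frac{x-z_{k}}{r_{k}}\Big),\qquad F=\sum_{k\geq1}r_{k}^{-1/2}F_{\eps_{k}}\Big(\frac{x-z_{k}}{r_{k}}\Big).
\end{equation*}
The terms are supported in the disjoint sets $\{|x''-z_{k}|\leq2r_{k}\}$. By passing to the limit in the partial sums, $U$ is a solution for $A=I$ and $f=e_{n}\int_{-\infty}^{x_{n}}F\,dx_{n}$. The origin is regular because $U=P$ on $\{x''=0\}$.

Suppose that $m>a>0$ and $|D^{j}g_{k}|\leq Cr_{k}^{a-j}$ for $j\leq m$. Then
\begin{equation}\label{sum}
\Big|\Delta_{h}^{m}\sum_k g_{k}\Big|\leq C\sum_k r_{k}^{a}\min\{1,(|h|/r_{k})^{m}\}\leq C|h|^{a}.
\end{equation}
So \eqref{Feps} gives $f\in\Ct^{s+1/2}$, and $F\in\C^{s-1/2}(\overline{Q_{1}^{+}})$ if $s>1/2$. For $s=3/2$, the terms of $F$ are uniformly Lipschitz with disjoint supports, so $F$ is Lipschitz.

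The free boundary is the graph of $\gamma=\eps\sum r_{k}^{s+1}\gamma_{0}((x''-z_{k})/r_{k})$. For each $m$ there is a small $h$ with $\Delta_{h}^{m}\gamma_{0}\not\equiv0$. Then $\sup|\Delta_{r_{k}h}^{m}\gamma|\geq cr_{k}^{s+1}$ near $z_{k}$. Hence $\gamma$ is not $\C^{s'+1}$ near $0$ for any $s'>s$.

\subsection{Part (iii)}
With the same $U$ and $F$, let $\phi=\int_{0}^{t}F\,dt$. For a large constant $M$, set in $Q_1$
\begin{equation*}
W=U+Mt,\qquad A=\operatorname{diag}\Big(1,\dots,1,\ 1-\frac{\phi}{\partial_{t}W}\Big).
\end{equation*}
The matrix $A$ is uniformly elliptic. It is continuous, because $\phi$ is continuous and vanishes on $\{t=0\}$. Since $A\nabla W=\nabla U+(M-\phi)e_{n+1}$, the function $W$ is an $(A,0)$-solution with the same trace on $\R^n$ as $U$.

On the $k$-th support, with $\ell$ evaluated at $(x-z_k)/r_k$, \eqref{Feps} and the form of $U_{\eps}$ give for $j\leq N$
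\begin{equation*}
|(\nabla')^{j}\phi|\leq Cr_{k}^{s+1/2-j}\ell^{N-j},\qquad|(\nabla')^{j}(1/\partial_{t}W)|\leq C(r_{k}\ell)^{-j}.
\end{equation*}
Thus $|(\nabla')^{j}(\phi/\partial_{t}W)|\leq Cr_{k}^{s+1/2-j}$ there, and $A\in\Ct^{s+1/2}$ by \eqref{sum}.\qed

\end{document}
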